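\documentclass[leqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\So}{\mathsf{S}_0}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\ric{ric}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\diag{diag}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short construction of inhomogeneous Ricci solitons from solvsolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thompson's theorem that every non-flat unimodular solvsoliton is, up to homothety, the orbit of a one-parameter family of complete, inhomogeneous, cohomogeneity one expanding gradient Ricci solitons, exactly one of which is Einstein. In suitable variables, the scale of the orbits and the soliton potential satisfy equations of the same form, and one monotonicity identity controls both. The argument treats the whole family at once and applies to every non-Einstein solvsoliton.
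\end{abstract}

\maketitle

\section{Introduction}

An \emph{expanding gradient Ricci soliton} is a Riemannian manifold \((M,g)\) together with a function \(f\), the potential, such that \(\nabla f\) is a complete vector field and
\begin{equation}\label{Eq:RS}
\ric(g)=\lambda g+\Hess f,\qquad \lambda<0.
\end{equation}
Constant potentials correspond to Einstein metrics of negative scalar curvature.

Solvable groups are central to the theory of such Einstein metrics with non-compact symmetry; see B\"ohm and Lafuente's proof of the Alekseevsky conjecture \cite{BL23}. Inhomogeneous examples are harder to find. Ramos constructed a soliton with \(\R^2\)-symmetry \cite{Ram}, and Cort\'es--Saha \cite{CS22} and Maschler--Ream \cite{MR} studied Einstein metrics and K\"ahler--Ricci solitons with Heisenberg symmetry. Thompson \cite{Tho} then obtained a one-parameter family from every non-flat unimodular solvsoliton. More recent constructions include the solitons with local nilpotent symmetry of \cite{LT} and the four-dimensional Einstein metrics with cusps of \cite{LiLiu}.

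The purpose of this article is to give a simpler proof of the main theorem of \cite{Tho}. The proof does not use unimodularity, so we state the result in a slightly more general form.

\begin{maintheorem}\label{Thm:A}
Let \((\So,g_0)\) be a unimodular solvsoliton with negative scalar curvature or, more generally, any solvsoliton that is not Einstein. Then \(M=\R\times\So\) carries a smooth family \(g^\theta\), \(\theta\in[0,1]\), of complete, \(\So\)-invariant, expanding gradient Ricci soliton metrics such that:
\begin{enumerate}
\item every \(\So\)-orbit is a hypersurface homothetic to \((\So,g_0)\);
\item none of the metrics is homogeneous, and no two of them are homothetic;
\item \(g^\theta\) is Einstein if and only if \(\theta=0\), and its orbits are isometric to \((\So,g_0)\) if and only if \(\theta=1\).
\end{enumerate}
\end{maintheorem}

Here a \emph{solvsoliton} \cite{Lau11} is a left-invariant metric \(g_0\) on a simply connected solvable Lie group \(\So\) with \(\Ric(g_0)=\lambda_0I+D\) for some \(\lambda_0<0\) and \(D\in\Der(\mathfrak{s}_0)\). The first case of the theorem is contained in the second, because a unimodular solvable Lie group has no left-invariant metric of negative Ricci curvature \cite{Dot82}. Since all metrics can be rescaled together, we take \(\lambda=\lambda_0=-1\) throughout. We write \(n=\dim\So\), and \(\phi_t\) for the automorphism of \(\So\) with derivative \(e^{tD}\).

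Thompson also determined the ends of these solitons, using centre manifold theory. In our variables l'H\^opital's rule is enough. Let \(s\) be the coordinate on the factor \(\R\).

\begin{maintheorem}\label{Thm:B}
As \(s\to-\infty\), each \(g^\theta\) is asymptotic to the Einstein solvmanifold extending \((\So,g_0)\). As \(s\to+\infty\):
\begin{enumerate}
\item if \(\theta=0\), the sectional curvatures tend to \(-1/n\);
\item if \(\theta=1\), the metric is asymptotic to \(ds^2+\phi_{\alpha+\log s}^*g_0\) for some \(\alpha\in\R\);
\item if \(0<\theta<1\), it is asymptotic to a cone \(ds^2+c^2s^2\phi_\alpha^*g_0\) for some \(c>0\) and \(\alpha\in\R\).
\end{enumerate}
If \(\So\) is unimodular, the potential is convex, and its Hessian is positive definite for \(0<\theta<1\).
\end{maintheorem}

The metrics, potentials and model metrics are \(\So\)-invariant, so Theorem~\ref{Thm:B} also describes the two ends of \(\Gamma\backslash M\) for a cocompact lattice \(\Gamma\le\So\).

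We now describe the proof. Two ideas come from \cite{Tho}: the orbits move by scaling and by the automorphisms \(\phi_t\), and the solutions are sought in the unstable manifold of the Einstein solvmanifold. We depart from that paper in the choice of equations. The endomorphisms \(D\) and \(I-D\) are orthogonal for the trace form. Using them as a basis, and taking the potential as an unknown, we arrive at
\[
a''+wa'=1,\qquad b''+wb'=1-e^{-2b},\qquad f''+wf'=2f,
\]
where \(e^b\) is the scale of the orbit and \(w\) is a positive linear combination of \(a',b',f'\). The last two equations have the same linearisation at zero, and it follows that \((b,f)\) are coordinates on the unstable manifold. A single identity shows that each of \(b\) and \(f\), if non-negative at one point, is either identically zero or positive and increasing. Completeness follows at once. Our family consists of the solutions through a segment \(b+f=\varepsilon\) in the closed positive quadrant. Its members are distinct because \(b\) and \(f\) can be recovered from the metric.

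This replaces several separate arguments in \cite{Tho}: the computer calculation of the linearisation, the \(C^1\)-linearisation used to label trajectories, the invariant regions for the general and Einstein cases, and the appeal to \cite{Ram} for isometric orbits. No result of \cite{Tho} is used.

We derive the equations in \S\ref{Sec:Setup}. In \S\ref{Sec:Existence} we construct the metrics and tell them apart. In \S\ref{Sec:Einstein} we show that the Einstein metric is not homogeneous, which completes the proof of Theorem~\ref{Thm:A}. Theorem~\ref{Thm:B} is proved in \S\ref{Sec:Asymptotics}.

\section{The Cohomogeneity One System}\label{Sec:Setup}

Let \((\So,g_0)\) be a non-Einstein solvsoliton, and put
\[
P=I-D=-\Ric(g_0),\qquad m=\tr D,\qquad k=\tr P=n-m.
\]
The following trace identity is well known; compare \cite{Lau11}.

\begin{lemma}\label{Lem:Trace}
We have \(\tr(DP)=0\), \(\tr D^2=m>0\) and \(\tr P^2=k>0\).
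\end{lemma}

\begin{proof}
The metrics \(\phi_t^*g_0\) all have the same constant scalar curvature. Their derivative at \(t=0\) is \(\dot g=2g_0(D\cdot,\cdot)=2(g_0+\ric(g_0))\), which has constant trace and is divergence free by the contracted Bianchi identity. The first variation formula for scalar curvature \cite[1.174]{Bes87} therefore reduces to \(0=-\langle\ric(g_0),\dot g\rangle=2\tr(DP)\). As \(D+P=I\), this gives \(\tr D=\tr D^2\) and \(\tr P=\tr P^2\). Both are positive, since \(D\) and \(P\) are symmetric, and \(g_0\) would be Einstein if either vanished.
\end{proof}

Given smooth functions \(a,b,f:\R\to\R\), consider the \(\So\)-invariant metric
\begin{equation}\label{Eq:Ansatz}
g=ds^2+g(s),\qquad g(s)=e^{2b}\phi_{a-b}^*g_0=g_0\big(e^{2aD+2bP}\,\cdot,\cdot\big),
\end{equation}
on \(M=\R\times\So\). Each orbit is homothetic to \((\So,g_0)\) and has scalar curvature \(-ke^{-2b}\). Since \(D\) and \(P\) commute, its shape operator and Ricci operator are
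\begin{equation}\label{Eq:Lr}
L=a'D+b'P=a'I+(a'-b')e^{2b}r,\qquad r=-e^{-2b}P.
\end{equation}
We set \(w=\tr L+f'=ma'+kb'+f'\).

\begin{prop}\label{Prop:Reduction}
The metric \eqref{Eq:Ansatz} is complete. It satisfies \(\ric(g)=-g+\Hess f\) if
\begin{subequations}\label{Eq:System}
\begin{align}
a''+wa'&=1,\label{Eq:a}\\
b''+wb'&=1-e^{-2b},\label{Eq:b}
\end{align}
\end{subequations}
and
\begin{equation}\label{Eq:Normal}
w'=1-m(a')^2-k(b')^2.
\end{equation}
\end{prop}

\begin{proof}
A curve of finite length stays in a slab \([s_1,s_2]\times\So\), on which \(g\) is uniformly equivalent to the complete metric \(ds^2+g_0\). Hence \(g\) is complete.

We use the standard formulas for the Ricci curvature of \(ds^2+g(s)\) \cite[\S2]{EW00}. As \(\tr L\) is constant on each orbit, the mixed component is, up to sign, the divergence of \(L\) along the orbit. This vanishes by \eqref{Eq:Lr} and the contracted Bianchi identity. The tangential and normal components are \(r-L'-(\tr L)L\) and \(-\tr L'-\tr L^2\). The Hessian of \(f\) has no mixed component, and its tangential and normal components are \(f'L\) and \(f''\). The soliton equation is thus
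\[
L'+wL=I+r=D+(1-e^{-2b})P,\qquad w'=1-\tr L^2.
\]
The first equation follows from \eqref{Eq:System}. The second is \eqref{Eq:Normal}, by Lemma~\ref{Lem:Trace}.
\end{proof}

These are the equations for a doubly warped product with a flat factor of dimension \(m\) and a negative Einstein factor of dimension \(k\), except that \(m\) and \(k\) need not be integers.

\begin{example}
For the three-dimensional Heisenberg group, \(D=\frac23\diag(1,1,2)\), so \(m=\frac83\) and \(k=\frac13\). For \(\mathrm{Sol}\), \(D=\diag(1,1,0)\), so \(m=2\) and \(k=1\).
\end{example}

Instead of imposing \eqref{Eq:Normal}, we impose Hamilton's identity for the potential,
\begin{equation}\label{Eq:f}
f''+wf'=2f.
\end{equation}
Exchanging the normal equation for a conservation law is a familiar use of the Bianchi identity \cite{EW00,DW11}. Here it takes the following form.

\begin{lemma}\label{Lem:Constraint}
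Along a solution of \eqref{Eq:System} and \eqref{Eq:f}, we have
\begin{equation}\label{Eq:w}
w'+w^2=m+k(1-e^{-2b})+2f,
\end{equation}
and the error \(E=w'-1+m(a')^2+k(b')^2\) in \eqref{Eq:Normal} satisfies \(E'=-2wE\).
\end{lemma}

\begin{proof}
Adding the three equations with weights \(m,k,1\) gives \eqref{Eq:w}. Substituting this for \(w'\) in \(E\) and differentiating,
\begin{align*}
\tfrac12E'&=ke^{-2b}b'+f'-ww'+ma'(1-wa')+kb'(1-e^{-2b}-wb')\\
&=w-ww'-w\big(m(a')^2+k(b')^2\big)=-wE.\qedhere
\end{align*}
\end{proof}

\begin{notation}
We regard \eqref{Eq:System} and \eqref{Eq:f} as an autonomous system for \(\gamma=(a',b,b',f,f')\in\R^5\), and recover \(a\) by setting \(a(0)=0\). We write \(\rho=e^{ma+kb+f}\), so that \(\rho'=w\rho\).
\end{notation}

\section{Construction of the Solitons}\label{Sec:Existence}

\subsection{The stationary solution}

The point \(\gamma^S=(1/\sqrt m,0,0,0,0)\) is stationary, with \(w=\sqrt m\) and \(E=0\). It gives the Einstein metric
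\[
g^S=ds^2+\phi_{s/\sqrt m}^*g_0.
\]
The maps \((s,x)\mapsto(s+t,\phi_{-t/\sqrt m}(x))\) are isometries of \(g^S\), and together with \(\So\) they generate a simply transitive solvable group. This is the Einstein extension of \((\So,g_0)\); see \cite{LL14}.

We use the unstable manifold theorem \cite[\S9.2]{Tes12}: if the linearisation of a smooth vector field at a zero has no eigenvalue on the imaginary axis, then there is a smooth submanifold \(U\) through that zero, tangent to the unstable subspace, such that every integral curve starting in \(U\) exists for all \(s\le0\) and converges exponentially to the zero as \(s\to-\infty\).

\begin{lemma}\label{Lem:Unstable}
There are \(\varepsilon>0\) and solutions \(\gamma_\theta\), \(\theta\in[0,1]\), depending smoothly on \(\theta\), that converge exponentially to \(\gamma^S\) as \(s\to-\infty\) and satisfy
\begin{equation}\label{Eq:Segment}
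b(0)=\varepsilon(1-\theta),\qquad f(0)=\varepsilon\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let \(q,\beta,\varphi\) denote variations of \(a',b,f\). The linearised system at \(\gamma^S\) is
\[
q'=-2\sqrt m\,q-\frac{k\beta'+\varphi'}{\sqrt m},\qquad
\beta''+\sqrt m\,\beta'=2\beta,\qquad
\varphi''+\sqrt m\,\varphi'=2\varphi.
\]
Its eigenvalues are \(-2\sqrt m\) and the roots \(\mu_-<0<\mu_+\) of \(\mu^2+\sqrt m\,\mu=2\), each root occurring twice. The unstable subspace consists of the solutions proportional to \(e^{\mu_+s}\), and there is exactly one of these for each value of \((\beta(0),\varphi(0))\). Hence \((b,f)\) are coordinates on \(U\) near \(\gamma^S\). For small \(\varepsilon\), let \(\gamma_\theta(0)\) be the point of \(U\) with coordinates \eqref{Eq:Segment}.
\end{proof}

\subsection{Global existence}

\begin{theorem}\label{Thm:Existence}
Each \(\gamma_\theta\) is defined on all of \(\R\) and satisfies \eqref{Eq:Normal} and \(a'>0\). Each of the functions \(b\) and \(f\) either vanishes identically or is positive with positive derivative.
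\end{theorem}

\begin{proof}
We work on the maximal interval \((-\infty,s^*)\). Let \(u\) be \(b\) or \(f\), so that \(u''+wu'=V(u)\), where \(V(u)\) is \(1-e^{-2u}\) or \(2u\). In both cases \(uV(u)>0\) for \(u\ne0\). The equations and Lemma~\ref{Lem:Constraint} give
\begin{equation}\label{Eq:Monotone}
(\rho^2E)'=0,\qquad (\rho a')'=\rho,\qquad (\rho uu')'=\rho\big((u')^2+uV(u)\big).
\end{equation}
As \(s\to-\infty\), \(\gamma_\theta\) converges and \(w\to\sqrt m>0\). So \(\rho\) tends to zero, and so do the three quantities differentiated in \eqref{Eq:Monotone}. It follows that \(E=0\), \(a'>0\) and \(uu'\ge0\).

In particular \(u^2\) is non-decreasing. If \(u\) vanishes at one point, it vanishes at all earlier points, and hence everywhere by uniqueness for \(u''+wu'=V(u)\). Otherwise \(u>0\), because \(u(0)\ge0\). The last expression in \eqref{Eq:Monotone} is then positive, so \(u'>0\).

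Finally, \(ma'\), \(kb'\) and \(f'\) are non-negative with sum \(w\), and \(w'\le1\) by \eqref{Eq:Normal}. So they grow at most linearly, \(\gamma_\theta\) cannot blow up in finite time, and \(s^*=\infty\).
\end{proof}

Let \(g^\theta\) be the metric \eqref{Eq:Ansatz} determined by \(\gamma_\theta\), and \(f^\theta\) its potential. The field \(\nabla f^\theta=f'\partial_s\) is complete, since \(f'\) grows at most linearly. By Proposition~\ref{Prop:Reduction}, the \(g^\theta\) form a smooth family of complete expanding gradient solitons satisfying part~(1) of Theorem~\ref{Thm:A}.

Part~(3) also follows. The orbits have scalar curvature \(-ke^{-2b}\), so they are isometric to \((\So,g_0)\) exactly when \(b\equiv0\), that is, when \(\theta=1\). If \(\theta=0\), then \(f\equiv0\) and the metric is Einstein. For the converse, note that \(f''\) and \(f'L\) tend to zero as \(s\to-\infty\), so for every \(\theta\),
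\begin{equation}\label{Eq:RicLimit}
\Ric(g^\theta)\to-I\qquad\text{as }s\to-\infty.
\end{equation}
If \(g^\theta\) is Einstein, its Einstein constant is therefore \(-1\). Then \(f''\equiv0\), so \(f\equiv0\) and \(\theta=0\).

\subsection{Distinguishing the metrics}

The first step below is a version of Petersen and Wylie's observation that a soliton determines its potential unless it splits off a line \cite{PW09}.

\begin{prop}\label{Prop:Distinct}
Suppose that \(\Phi^*g^\eta=c\,g^\theta\) for a diffeomorphism \(\Phi\) of \(M\) and a constant \(c>0\). Then \(c=1\), \(f^\eta\circ\Phi=f^\theta\) and \(\eta=\theta\). In particular, \(g^\theta\) is not homogeneous if \(\theta>0\).
\end{prop}

\begin{proof}
We compute with the metric \(g=g^\theta\). Pulling back the soliton equation of \(g^\eta\) gives
\[
-c\,g+\Hess(f^\eta\circ\Phi)=\ric(g)=-g+\Hess f^\theta.
\]
Thus \(Z=\nabla(f^\eta\circ\Phi-f^\theta)\) satisfies \(\nabla Z=(c-1)I\). Differentiating again, \(R(\cdot,\cdot)Z=0\), and so \(\Ric Z=0\). By \eqref{Eq:RicLimit}, \(Z\) vanishes for \(s\ll0\). Hence \(c=1\), so \(Z\) is parallel and vanishes everywhere. Both potentials have infimum zero, and therefore \(f^\eta\circ\Phi=f^\theta\).

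If one of \(\theta,\eta\) is zero, both potentials vanish and \(\theta=\eta=0\). Otherwise both potentials are strictly increasing in \(s\), so their level sets are the orbits. Then \(\Phi\) maps \(\{0\}\times\So\) isometrically onto some \(\{s_1\}\times\So\). Comparing the scalar curvatures of these orbits and the values of the potentials, we find that \(\gamma_\eta\) has
\[
b(s_1)=\varepsilon(1-\theta),\qquad f(s_1)=\varepsilon\theta.
\]
Along \(\gamma_\eta\), the sum \(b+f\) is strictly increasing and equals \(\varepsilon\) at \(s=0\). So \(s_1=0\), and \(\eta=\theta\) by \eqref{Eq:Segment}.

For the last claim, we have shown that every isometry of \(g^\theta\) preserves \(f^\theta\), which is not constant if \(\theta>0\).
\end{proof}

\section{The Einstein Metric}\label{Sec:Einstein}

To finish the proof of Theorem~\ref{Thm:A}, we show that the Einstein metric is not homogeneous by comparing its two ends. We use the following form of l'H\^opital's rule.

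\begin{lemma}\label{Lem:Hopital}
Suppose that \(y'+\omega y=\psi\) on \([s_0,\infty)\), where \(\omega\) is continuous and \(\inf\omega>0\). If \(\psi/\omega\to\ell\) as \(s\to\infty\), then \(y\to\ell\).
\end{lemma}

\begin{proof}
The function \(\sigma=\exp\int_{s_0}^s\omega\) increases to infinity, and \((\sigma y)'/\sigma'=\psi/\omega\).
\end{proof}

\begin{theorem}\label{Thm:Einstein}
For \(\theta=0\), the sectional curvatures of \(g^\theta\) tend to \(-1/n\) as \(s\to\infty\), but \(g^\theta\) does not have constant curvature. Hence it is not homogeneous.
\end{theorem}

\begin{proof}
Since \(f\equiv0\), equation \eqref{Eq:w} can be written as
\begin{equation}\label{Eq:wEinstein}
(w-\sqrt n)'+(w+\sqrt n)(w-\sqrt n)=-ke^{-2b}<0.
\end{equation}
As \(w\to\sqrt m<\sqrt n\) at \(-\infty\), this shows that \(w<\sqrt n\) everywhere. So for \(s\ge0\),
\[
(b'+\sqrt n\,b)'\ge b''+wb'\ge1-e^{-2\varepsilon}>0.
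\]
Since \(b'\le w/k\) is bounded, \(b\to\infty\). Lemma~\ref{Lem:Hopital} now gives \(w\to\sqrt n\) from \eqref{Eq:wEinstein}, and then \(a',b'\to1/\sqrt n\) from \eqref{Eq:System}. Consequently \(a'',b''\to0\), so \(L\to I/\sqrt n\) and \(L'\to0\). Moreover, by scaling and \eqref{Eq:Lr},
\[
|\Rm(g(s))|=e^{-2b}|\Rm(g_0)|\to0,\qquad |\nabla^{g(s)}L|=|a'-b'|\,e^{-b}|\nabla\Ric(g_0)|\to0.
\]
By the Gauss, Codazzi and Riccati equations, the curvature tensor of \(g^\theta\) tends to that of constant curvature \(-1/n\).

If the curvature were constant, the Riccati equation would give \(L'+L^2=I/n\) for all \(s\). Letting \(s\to-\infty\), we would get \(D^2=d^2I\) with \(d=\sqrt{m/n}>0\). Since \(D\) is a derivation, the bracket of two of its eigenvectors lies in the kernel of \(D\), \(D-2dI\) or \(D+2dI\), and all three kernels would be trivial. So \(\So\) would be abelian and \(g_0\) flat, a contradiction.
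\end{proof}

Proposition~\ref{Prop:Distinct} and Theorem~\ref{Thm:Einstein} give part~(2) of Theorem~\ref{Thm:A}, whose proof is now complete.

\section{Asymptotics of the Solitons}\label{Sec:Asymptotics}

Two metrics of the form \eqref{Eq:Ansatz}, given by \((a,b)\) and \((\bar a,\bar b)\), differ by the endomorphism \(e^{2(a-\bar a)D+2(b-\bar b)P}\). We call them \emph{asymptotic} at an end if \(a-\bar a\), \(b-\bar b\) and their first two derivatives tend to zero there. In cases (2) and (3) of Theorem~\ref{Thm:B} we show that the \(j\)-th derivatives, \(j\le2\), are even \(o(s^{-j})\). In case (3) this means that the blow-downs of the end converge to the cone in \(C^2_{\mathrm{loc}}\).

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
As \(s\to-\infty\), \(\gamma_\theta\to\gamma^S\) exponentially. Hence \(b\to0\) and \(a-s/\sqrt m\) converges, while all their derivatives tend to zero. So \(g^\theta\) is asymptotic to a translate of \(g^S\) in \(s\).

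Case (1) is contained in Theorem~\ref{Thm:Einstein}, so assume \(\theta>0\). Following \cite[Proposition~1.11]{BDGW15}, we differentiate \eqref{Eq:f} to obtain \((\rho f'')'=\rho(2-w')f'>0\). Integrating from \(-\infty\) gives \(f''>0\), so \(f\to\infty\) as \(s\to\infty\). By \eqref{Eq:w}, \(w^2\ge2f-1\), so \(w\to\infty\). Then \(a',b'\to0\) by Lemma~\ref{Lem:Hopital}, so \(w'\to1\) and \(w\sim s\). Applying the same lemma to \(s^{j+1}y\), with \(\omega=w-(j+1)/s\), yields the rule
\begin{equation}\label{Eq:Rule}
y'+wy=\psi,\quad s^j\psi\to\ell\qquad\Longrightarrow\qquad s^{j+1}y\to\ell.
\end{equation}
Taking \(y=a'\) and \(y=b'\) gives \(sa'\to1\) and \(sb'\to\ell_b:=\lim(1-e^{-2b})\). Taking \(y=a''\), for which \(\psi=-w'a'\), gives \(s^2a''\to-1\). Now \(w'=1+O(s^{-2})\) by \eqref{Eq:Normal}, so \(w=s+O(1)\) and
\[
a'=\frac{1-a''}{w}=\frac1s+O(s^{-2}).
\]
Hence \(a-\log s\) converges. If \(\theta=1\), then \(b\equiv0\), and this proves (2).

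If \(0<\theta<1\), then \(\ell_b>0\), so \(b\to\infty\) and \(\ell_b=1\). Thus \(b\sim\log s\) and \(se^{-2b}\to0\). The function \(h=a-b\) satisfies
\[
h''+wh'=e^{-2b},\qquad h'''+wh''=-w'h'-2b'e^{-2b},
\]
so \eqref{Eq:Rule} gives first \(s^2h'\to0\) and then \(s^3h''\to0\). Therefore \(h\) and \(b-\log s\) converge, with the claimed control of derivatives. Since \(g(s)=e^{2b}\phi_h^*g_0\), this proves (3).

Finally, \((\rho h')'=\rho e^{-2b}\) shows that \(h'>0\). If \(\So\) is unimodular, then \(D\ge0\) by the structure theory of solvsolitons \cite[\S4]{Lau11}. The blocks \(f''\) and \(f'L=f'(b'I+h'D)\) of \(\Hess f\) are then non-negative, and they are positive definite for \(0<\theta<1\).
\end{proof}

\begin{remark}
For \(\theta=1\) the kernel of \(\Hess f\) is \(\ker D\), which is non-trivial for \(\mathrm{Sol}\). So the positive definiteness stated in \cite{Tho} has to be weakened to semi-definiteness for this one metric.
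\end{remark}

\end{document}
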